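# Localization operators beyond the GRS condition: symbolic calculus, Fredholm index, and the exact range of the lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero and Gröchenig proved a composition formula and a Fredholm theorem for localization operators on modulation spaces with subexponential (GRS) weights. Later work strengthened the Fredholm property to an isomorphism for positive symbols, again for GRS weights. We treat all moderate weights. We extend the calculus to exponential symbols and obtain a necessary and sufficient Fredholm criterion, an explicit parametrix, and an index formula. Every moderate weight turns out to have an equivalent representative for which the isomorphism theorem holds. Finally, all symbols $a\asymp\mu_1/\mu_2$ give isomorphisms $M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ if and only if the product $\mu_1\mu_2$ is GRS-moderate.

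## 1. Introduction

### Notation

For $z=(x,\omega)\in\mathbb R^{2d}$ put
$$\pi(z)f(t)=e^{-\pi i x\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x),\qquad [z,z']=\omega\cdot x'-x\cdot\omega'.$$
Then $\pi(z)\pi(z')=e^{\pi i[z,z']}\pi(z+z')$. The dot product and the bracket are extended bilinearly to $\mathbb C^{2d}$. We write
$$e_\zeta(z)=e^{\zeta\cdot z},\quad g(t)=2^{d/4}e^{-\pi|t|^2},\quad g_z=\pi(z)g,\quad V_\varphi f(z)=\langle f,\pi(z)\varphi\rangle,\quad V=V_g .$$
The localization operators are
$$A_a^{\varphi_1,\varphi_2}f=\int a(z)V_{\varphi_1}f(z)\,\pi(z)\varphi_2\,dz,\qquad A_a=A_a^{g,g}.$$

The letters $v,w,v_j$ denote continuous, even, submultiplicative weights equal to $1$ at the origin. They grow at most exponentially. A continuous $\mu>0$ is *$v$-moderate with constant $C$* if $\mu(z+h)\le Cv(h)\mu(z)$. It is *moderate* if this holds for some $v$. It is *GRS-moderate* if $v$ can be chosen to satisfy the GRS condition: $v(nh)^{1/n}\to1$ for all $h$. **The GRS condition is assumed only where stated.**

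Let $\Sigma=\bigcap_{r>0}M^1_{e^{r|\cdot|}}$. The space $M^{p,q}_\mu$ consists of the $f\in\Sigma'$ with $\|\mu Vf\|_{L^{p,q}}<\infty$. Throughout, $1\le p,q\le\infty$.

### Previously known results

* Cordero and Gröchenig [CG] work with GRS weights. Their Theorem 6.1 expands $A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}$ for $|a|\lesssim m$ and $|\partial^\alpha b|\lesssim1/m$, $|\alpha|\le N$. The remainder is compact if the derivatives of order $N$ are $o(1/m)$. Their Theorem 7.1 gives the Fredholm property when $|a|$ is comparable to a weight, $\nabla a=o(|a|)$ and $|\langle\varphi_1,\varphi_2\rangle|=1$. They conjecture that $A_{1/m}:M^{p,q}\to M^{p,q}_m$ is an isomorphism.
* Gröchenig and Toft proved such *lifting theorems* for polynomially moderate weights [GT1] and for coordinatewise radial GRS weights [GT2, §4]. Abdeljawad, Coriasco and Toft [ACT] proved that $A_m^{\varphi,\varphi}:M^{p,q}_{\mu m}\to M^{p,q}_\mu$ is an isomorphism for all GRS-moderate $m,\mu$ and Gelfand–Shilov windows. They also cover $p,q<1$, which we do not treat. See [TPT] for more general function spaces and [BG] for frame multipliers.
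* Exponential growth is allowed in [GT2, Theorem 1.2]. That result concerns coordinatewise radial $m$, the Gaussian window, and the Hilbert space pair $L^2\to M^2_{1/m}$.
* For Toeplitz operators acting on one Fock space, Fredholmness is characterized by the Berezin transform for symbols of vanishing (mean) oscillation [BC, HV], and by limit operators for bounded symbols [FH].

### New results

Call a bounded continuous $\eta:\mathbb R^{2d}\to\mathbb C^{2d}$ *slowly oscillating* if $\sup_{|h|\le1}|\eta(y+h)-\eta(y)|\to0$ as $|y|\to\infty$. Write $\eta\in SO_v$ if, in addition, $|e_{\eta(y)}|\le v$ for all $y$. Put
$$\Lambda(\zeta,\eta)=\frac{\zeta\cdot\eta+i[\zeta,\eta]}{4\pi},\qquad 
\Gamma_{\varphi_1,\varphi_2}(\zeta)=e^{-\zeta\cdot\zeta/4\pi}\int e^{\zeta\cdot u}\langle g,\pi(u)\varphi_1\rangle\langle\pi(u)\varphi_2,g\rangle\,du .$$

**Theorem 1 (calculus).** Let $m$ be $v$-moderate, $\mu$ be $w$-moderate, $N\ge1$ and $\eta\in SO_v$. Let $\varphi_1,\varphi_4\in M^1_{vw\langle\cdot\rangle^{N-1}}$ and $\varphi_2,\varphi_3\in M^1_w$. Suppose $|a|\lesssim m$ and $|\partial^\alpha b|\lesssim1/m$ for $|\alpha|\le N$. Define
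$$b_\alpha=\sum_{\gamma\le\alpha}\binom\alpha\gamma(-\eta)^{\alpha-\gamma}\partial^\gamma b,\qquad 
\Phi_\alpha(y)=\int h^\alpha\,\overline{e^{\eta(y)\cdot h}}\,V_{\varphi_4}\varphi_1(h)\,\pi(h)\varphi_3\,dh .$$

(a) We have
$$A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}f=\sum_{|\alpha|<N}\frac1{\alpha!}\int a(y)b_\alpha(y)\langle f,\pi(y)\Phi_\alpha(y)\rangle\,\pi(y)\varphi_2\,dy+\mathcal R_Nf,$$
and all terms are bounded on $M^{p,q}_\mu$. If $b_\alpha=o(1/m)$ at infinity for $|\alpha|=N$, then $\mathcal R_N$ is compact.

(b) Let $N=1$. Suppose that $\nabla b-\eta b=o(1/m)$, and that $a$ is locally Lipschitz with $\nabla a-\zeta a=o(m)$ for some $\zeta\in SO_v$. Then $A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}-A_c$ is compact on $M^{p,q}_\mu$, where
$$c=ab\;\Gamma_{\varphi_1,\varphi_2}(\zeta)\,\Gamma_{\varphi_3,\varphi_4}(\eta)\,e^{-\Lambda(\zeta,\eta)} .$$

The case $\eta=0$ of (a) is the expansion and compactness statement of [CG, Theorem 6.1], for more weights and windows. The freedom in $\eta$ is needed for exponential symbols. Take Gaussian windows, $a=e_{-\xi}$ and $b=e_\xi$, with $\xi\ne0$ real. For $\eta=0$, every $\mathcal R_N$ is a nonzero multiple of the identity. For $\eta=\xi$, already $\mathcal R_1=0$.

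For moderate $m$, let $\mathcal E(m)$ be the class of measurable $a$ with $|a|\lesssim m$ such that every distributional limit of $a(z_k+\cdot)/m(z_k)$, $|z_k|\to\infty$, has the form $ce_\zeta$ with $c\in\mathbb C$ and $\zeta\in\mathbb C^{2d}$. It contains every $|a|\lesssim m$ that is locally Lipschitz outside a ball and satisfies
$$\nabla a-\zeta a=o(m)\quad\text{for some slowly oscillating }\zeta \tag{1}$$
(see §3). So it contains the symbols of [CG, §7], for which $\zeta=0$. It also contains $e^{\lambda|z|}$ and $e^{\lambda|z|}(2+\sin|z|^2)$ for $\lambda\in\mathbb C$, with $m=e^{\operatorname{Re}\lambda|z|}$.

**Theorem 2 (Fredholm criterion and index).** Let $\mu_j$ be $v_j$-moderate and $\varphi_j\in M^1_{v_j}$, $j=1,2$. Let $m=\mu_1/\mu_2$ and $a\in\mathcal E(m)$. Put
$$A=A_a^{\varphi_1,\varphi_2}:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2},\qquad \tilde a(z)=\langle Ag_z,g_z\rangle .$$
Then $A$ is Fredholm if and only if
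$$\liminf_{|z|\to\infty}|\tilde a(z)|/m(z)>0. \tag{2}$$
In that case $A_b$ is a two-sided parametrix, where $b=1/\tilde a$ outside a large ball and $b=0$ inside it. If $d\ge2$, the index is $0$. If $d=1$, it is the winding number of $\tilde a$ along large counterclockwise circles.

The window hypothesis is just the standard one for boundedness. The windows may even be orthogonal. For example, let $d=1$, $a=e^{r|z|}$ with $r\ne0$ real, $\varphi_1=g$, and let $\varphi_2$ be the $n$-th Hermite function. Then $\Gamma_{\varphi_1,\varphi_2}(\zeta)$ is a nonzero multiple of $(\zeta_1-i\zeta_2)^n$. By (8) below, $A$ is Fredholm of index $-n$.

Fix $0\le\chi\in C_c^\infty(\mathbb R^{2d})$ with $\int\chi=1$. For moderate $m$ and $R\ge1$ define the equivalent weight
$$m^{[R]}(z)=\exp\int\chi(u)\log m(z-Ru)\,du .$$

**Theorem 3 (lifting for all moderate weights).** Let $\mu_1,\mu_2$ be $v$-moderate with constant $C$, let $m=\mu_1/\mu_2$, and let $0\ne\varphi\in M^1_v$. Then $A_a^{\varphi,\varphi}:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is an isomorphism for all $p,q$ in each of the following cases:

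(a) $a\in\mathcal E(m)$ and $a\asymp m$;

(b) $a=m^{[R]}$ with $R\ge R_0$, where $R_0$ depends only on $v,C,\varphi,\chi$.

**Theorem 4 (exact range of the lifting theorem).** Let $\mu_1,\mu_2$ be moderate and $m=\mu_1/\mu_2$. The following are equivalent.

1. The product $\mu_1\mu_2$ is GRS-moderate.
2. For all measurable $a\asymp m$, all $0\neq\varphi\in\Sigma$ and all $p,q$, the operator $A_a^{\varphi,\varphi}:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is an isomorphism.
3. For some $p,q$ and every smooth $a\asymp m$, the operator $A_a:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ has closed range and finite-dimensional kernel.

If $\sqrt m$ is $v$-moderate and $\sqrt{\mu_1\mu_2}$ is $w$-moderate with $w$ satisfying the GRS condition, then statement 2 holds for all $0\ne\varphi\in M^1_{vw}$.

Taking $\mu_1=1$ determines what becomes of the conjecture of [CG] beyond GRS weights. *Every* equivalence class of moderate weights that are not GRS-moderate contains a weight for which the conjectured isomorphism holds, and a smooth weight for which the operator is not even Fredholm. In particular, radiality cannot be dropped from [GT2, Theorem 1.2].

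**Sources of the methods.** The Taylor expansion in §3 modifies that of [CR, CG]. We use the limit operator method [RRS]. Exponential weights with slowly oscillating logarithmic gradient occur in work of Rabinovich and Roch on pseudodifferential operators. Once Theorem 3 is available, the implication 1⇒2 in Theorem 4 follows the scheme of [GT1, GT2]; compare also [BG].

## 2. Tools

We use the following standard facts [FG, G1]:

* $V^*V=I$, and $M^1_\mu\subset M^{p,q}_\mu\subset M^\infty_\mu$ continuously.
* $\mathcal G=\operatorname{span}\{g_z\}$ is dense in $M^1_\mu$.
* $V_\varphi\psi\in L^1_v\cap L^\infty_v$ for $\varphi,\psi\in M^1_v$.

### Kernels

Write $K_T(y,z)=\langle Tg_z,g_y\rangle$. Let $\mathcal L(\mu_1,\mu_2)$ be the class of operators $T$ on $M^\infty_{\mu_1}$ with $VTf(y)=\int K_T(y,z)Vf(z)\,dz$ and
$$|K_T(y,z)|\le H(y-z)\,\mu_1(z)/\mu_2(y)$$
for some *majorant* $H\in L^1\cap L^\infty$. Operators with the same kernel are identified. By Young's inequality,
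$$\|T\|_{M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}}\le\int\sup_z\Big(|K_T(z+h,z)|\frac{\mu_2(z+h)}{\mu_1(z)}\Big)dh. \tag{3}$$
Under products, kernels compose and majorants convolve.

Suppose $\mu_j$ is $v_j$-moderate, $\varphi_j\in M^1_{v_j}$ and $|a|\lesssim\mu_1/\mu_2$. The kernel of $A_a^{\varphi_1,\varphi_2}$ is
$$\int a(u)\langle g_z,\pi(u)\varphi_1\rangle\langle\pi(u)\varphi_2,g_y\rangle\,du. \tag{4}$$
Hence $A_a^{\varphi_1,\varphi_2}\in\mathcal L(\mu_1,\mu_2)$, with majorant
$$C'\,(v_2|V\varphi_2|)*\big(v_1|V\varphi_1(-\,\cdot)|\big). \tag{5}$$
Here $C'$ depends only on the constants in the hypotheses.

For $T\in\mathcal L(\mu_1,\mu_2)$ define
$$T^z=\frac{\mu_2(z)}{\mu_1(z)}\,\pi(z)^*T\pi(z).$$
For a localization operator this replaces $a$ by $a(z+\cdot)\mu_2(z)/\mu_1(z)$. We write $T_k\rightharpoonup T$ for pointwise convergence of kernels. A sequence $T_k\in\mathcal L(\mu_{1,k},\mu_{2,k})$ is *controlled* if it has a common majorant and all its weights are moderate with a common $v$ and a common constant.

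**Lemma 5.**

(i) Let $\varphi_j\in M^1_{v_j}$, $|a_k|\le Cv_1v_2$, and $a_k\to a$ in distributions. Then the kernels of $A_{a_k}^{\varphi_1,\varphi_2}$ converge locally uniformly to that of $A_a^{\varphi_1,\varphi_2}$.

(ii) Let $S_k\in\mathcal L(\mu_{2,k},\mu_{3,k})$ and $T_k\in\mathcal L(\mu_{1,k},\mu_{2,k})$ be controlled. If the kernels of $S_k^{z_k}$ and $T_k^{z_k}$ converge pointwise, then those of $(S_kT_k)^{z_k}$ converge pointwise to the composition of the limits.

(iii) Let $T_k$ be controlled, and suppose $T_k^{z_k}\rightharpoonup0$ for every sequence $z_k$. Then the right side of (3) for $T_k$ tends to $0$.

*Proof.* (i) The $a_k$ converge weak-$*$ in the dual of $L^1_{v_1v_2}$. The function multiplying $a$ in (4) depends continuously on $(y,z)$ in $L^1_{v_1v_2}$.

(ii) The middle weights cancel, so
$$|K_{S_k^{z_k}}(y,t)K_{T_k^{z_k}}(t,u)|\le C\,v(y)v(u)H_S(y-t)H_T(t-u).$$
Apply dominated convergence in $t$.

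(iii) The integrand in (3) is at most $Cv(h)\sup_z|K_{T_k^z}(h,0)|$, which tends to $0$ for each $h$. It is also at most $H(h)$. ∎

Call $D\in\mathcal L(\mu_1,\mu_2)$ *negligible* if $D^z\rightharpoonup0$ as $|z|\to\infty$.

**Lemma 6.** A negligible operator $D:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is compact. If $D\in\mathcal L(\mu,\mu)\cap\mathcal L(\nu,\nu)$ is negligible, $f\in M^\infty_\mu$ and $(I+D)f\in M^1_\nu$, then $f\in M^1_\nu$.

*Proof.* Let $1_r$ be the indicator of the ball of radius $r$, and write
$$D=DA_{1_r}+D_r. \tag{6}$$
The operator $A_{1_r}$ maps $M^\infty_\mu$ into $M^1_\nu$ for any moderate $\mu,\nu$. It is compact by the Arzelà–Ascoli theorem, applied to the functions $Vf$ on the ball.

Also $VD_rf=\int_{|z|>r}K_D(\cdot,z)Vf(z)\,dz$. So the norm of $D_r$ is bounded by the right side of (3) with the supremum restricted to $|z|>r$. This tends to $0$ by dominated convergence, which proves compactness.

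For the second claim, choose $r$ so that $D_r$ has norm less than $1$ on both $M^\infty_\mu$ and $M^1_\nu$. The element $(I+D_r)f=(I+D)f-DA_{1_r}f$ lies in both spaces. The Neumann series for $f$ therefore converges in both. ∎

**Lemma 7.** Let $T:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ be bounded, with closed range and finite-dimensional kernel. There is $c>0$ such that, for each $f\in\mathcal G$, we have $\|T\pi(z)f\|\ge c\|\pi(z)f\|$ for all sufficiently large $|z|$.

*Proof.* Choose finitely many points $y_j$ such that the functionals $u\mapsto Vu(y_j)$ separate $\ker T$. Then $\|u\|\lesssim\|Tu\|+\sum_j|Vu(y_j)|$. For $u=\pi(z)f$ with $f\neq0$, the sum has Gaussian decay in $z$, while $\|u\|\gtrsim e^{-r|z|}$ for some $r$. ∎

### Exponential symbols

Put $E_\zeta=A_{e_\zeta}$.

**Lemma 8.** For $\zeta,\eta\in\mathbb C^{2d}$ and $y\in\mathbb R^{2d}$,
$$E_\zeta E_\eta=e^{-\Lambda(\zeta,\eta)}E_{\zeta+\eta},\qquad 
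\langle E_\zeta g_z,g_z\rangle=e^{\zeta\cdot\zeta/4\pi}e_\zeta(z),\qquad 
A_{e^{2\pi i[y,\cdot]}}=e^{-\pi|y|^2/2}\pi(y).$$
If $\varphi_j\in M^1_{v_j}$ and $|e_\zeta|\lesssim v_1v_2$, then $A_{e_\zeta}^{\varphi_1,\varphi_2}=\Gamma_{\varphi_1,\varphi_2}(\zeta)E_\zeta$.

*Proof.* The second formula is a Gaussian integral, since $|\langle g_z,g_u\rangle|^2=e^{-\pi|z-u|^2}$.

We have $e^{2\pi i[y,u]}\pi(u)=\pi(y)\pi(u)\pi(-y)$. The inversion formula therefore gives
$$A^{\varphi_1,\varphi_2}_{e^{2\pi i[y,\cdot]}}=\langle\pi(-y)\varphi_2,\varphi_1\rangle\,\pi(y).$$
This proves the third formula.

If $e_\zeta=e^{2\pi i[y,\cdot]}$ and $e_\eta=e^{2\pi i[y',\cdot]}$, then $-\Lambda(\zeta,\eta)=\pi y\cdot y'+\pi i[y,y']$. So the first formula holds for imaginary $\zeta,\eta$. The kernels are entire in $(\zeta,\eta)$, so it holds in general.

For imaginary $\zeta$, the operator $A_{e_\zeta}^{\varphi_1,\varphi_2}$ is a multiple of $E_\zeta$. Evaluating the kernels at $(0,0)$ identifies the multiple as $\Gamma_{\varphi_1,\varphi_2}(\zeta)$. Analytic continuation proves the last claim for $\varphi_j\in\mathcal G$. The general case follows from (4) by density. ∎

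### Smoothing of weights

Let $\mu$ be $v$-moderate with constant $C$. Averaging the logarithm of the defining inequality shows that $\mu^{[R]}$ is $v$-moderate **with the same constant**. Clearly $(\mu_1/\mu_2)^{[R]}=\mu_1^{[R]}/\mu_2^{[R]}$.

Since $|\log\mu(z+h)-\log\mu(z)|\lesssim1+|h|$, we have $\mu^{[R]}\asymp\mu$ for each $R$. For $|\alpha|\ge1$,
$$\partial^\alpha\log\mu^{[R]}(z)=R^{-|\alpha|}\int\partial^\alpha\chi(u)\big(\log\mu(z-Ru)-\log\mu(z)\big)du=O(R^{1-|\alpha|}). \tag{7}$$
The constants depend only on $v,C,\chi,\alpha$.

Consequently, if $R_k\to\infty$ and the $z_k$ are arbitrary, then along a subsequence
$$\nabla\log\mu^{[R_k]}(z_k+\cdot)\to\xi,\qquad \mu^{[R_k]}(z_k+\cdot)/\mu^{[R_k]}(z_k)\to e_\xi$$
locally uniformly, for some constant $\xi\in\mathbb R^{2d}$. This remains true if $\mu$ varies with $k$ while $v$ and $C$ stay fixed.

## 3. Proof of Theorem 1

(a) For measurable $c$ with $|c(y,h)|\lesssim v(h)\langle h\rangle^{N-1}$, set
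$$Q_cf=\iint c(y,h)\langle f,\pi(y)\pi(h)\varphi_3\rangle\langle\pi(h)\varphi_4,\varphi_1\rangle\,\pi(y)\varphi_2\,dh\,dy.$$
Then
$$|K_{Q_c}(z+u,z)|\le\iint|c(z+y,h)|\,|V\varphi_3(-y-h)|\,|V_{\varphi_4}\varphi_1(h)|\,|V\varphi_2(u-y)|\,dh\,dy.$$
The right side is bounded by a convolution of three functions in $L^1_w\cap L^\infty_w$, evaluated at $u$. Hence $Q_c\in\mathcal L(\mu,\mu)$. If $c(y,h)\to0$ as $|y|\to\infty$ for each $h$, then $Q_c$ is negligible by dominated convergence.

The product $A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}$ is $Q_c$ with $c=a(y)b(y+h)$. The term with index $\alpha$ is $Q_c$ with $c=a(y)b_\alpha(y)e^{\eta(y)\cdot h}h^\alpha/\alpha!$. All these functions satisfy the required bound. Thus all terms are bounded, and $\mathcal R_N=Q_c$ with
$$c(y,h)=a(y)e^{\eta(y)\cdot h}\Big(e^{-\eta(y)\cdot h}b(y+h)-\sum_{|\alpha|<N}b_\alpha(y)\frac{h^\alpha}{\alpha!}\Big).$$

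The expression in parentheses is a Taylor remainder in $h$. For $|\alpha|=N$ and $h$ in a fixed ball,
$$\partial_h^\alpha\big(e^{-\eta(y)\cdot h}b(y+h)\big)=e^{-\eta(y)\cdot h}\Big(b_\alpha(y+h)+O\big(|\eta(y+h)-\eta(y)|/m(y)\big)\Big).$$
Under the compactness hypothesis this is $o(1/m(y))$. So $c(y,h)\to0$, and Lemma 6 applies.

(b) Suppose $a$ satisfies (1) and $|z_k|\to\infty$. Along a subsequence, $\zeta(z_k)\to\zeta_0$ and $a(z_k)/m(z_k)\to c_1$. The gradient of $e^{-\zeta_0\cdot h}a(z_k+h)/m(z_k)$ then tends to $0$ in $L^\infty_{\rm loc}$. Hence $a(z_k+\cdot)/m(z_k)\to c_1e_{\zeta_0}$ locally uniformly. In particular, (1) implies $a\in\mathcal E(m)$.

Along a further subsequence, $\eta(z_k)\to\eta_0$ and $m(z_k)b(z_k+\cdot)\to c_2e_{\eta_0}$. The two factors lie in $\mathcal L(\mu m,\mu)$ and $\mathcal L(\mu,\mu m)$. By Lemmas 5 and 8,
$$\big(A_a^{\varphi_1,\varphi_2}A_b^{\varphi_3,\varphi_4}\big)^{z_k}\rightharpoonup c_1c_2\,\Gamma_{\varphi_1,\varphi_2}(\zeta_0)\Gamma_{\varphi_3,\varphi_4}(\eta_0)\,e^{-\Lambda(\zeta_0,\eta_0)}E_{\zeta_0+\eta_0}.$$
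Both functions $\Gamma$ are continuous on the closed set $\{\zeta:|e_\zeta|\le v\}$, by dominated convergence. So the symbol $c$ of part (b) is bounded, and $(A_c)^{z_k}$ has the same limit. The difference is negligible, hence compact. ∎

## 4. Proof of Theorem 2

Let $|z_k|\to\infty$. By weak-$*$ compactness, a subsequence of $a(z_k+\cdot)/m(z_k)$ converges to some $c_0e_\zeta$. If $c_0=0$ we take $\zeta=0$, so that always $|e_\zeta|\lesssim v_1v_2$. With $c=c_0\Gamma_{\varphi_1,\varphi_2}(\zeta)$, Lemmas 5(i) and 8 give
$$A^{z_k}\rightharpoonup cE_\zeta,\qquad \frac{\tilde a(z_k+\cdot)}{m(z_k)}\to c\,e^{\zeta\cdot\zeta/4\pi}e_\zeta\quad\text{locally uniformly}. \tag{8}$$

**Necessity.** If (2) fails, choose $z_k$ with $\tilde a(z_k)/m(z_k)\to0$. Then $c=0$ in (8). By dominated convergence,
$$\frac{\|Ag_{z_k}\|_{M^1_{\mu_2}}}{\mu_1(z_k)}=\int|K_{A^{z_k}}(h,0)|\frac{\mu_2(z_k+h)}{\mu_2(z_k)}\,dh\to0.$$
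Since $\|g_z\|_{M^{p,q}_{\mu_1}}\asymp\mu_1(z)$, Lemma 7 shows that $A$ is not Fredholm.

**Sufficiency.** Assume (2). Then $|b|\lesssim1/m$, so $B=A_b\in\mathcal L(\mu_2,\mu_1)$. In (8) we now have $c\ne0$, and
$$B^{z_k}\rightharpoonup c^{-1}e^{-\zeta\cdot\zeta/4\pi}E_{-\zeta}=(cE_\zeta)^{-1} \tag{9}$$
by Lemma 8. By Lemma 5(ii), $BA-I$ and $AB-I$ are negligible, hence compact.

**Index.** Let $\mathcal U$ be the class of locally bounded measurable functions $b$ with the following two properties:

* Outside a ball, $b$ is continuous and $|b|\asymp m_b$ for some moderate weight $m_b$.
* Every sequence $|z_k|\to\infty$ has a subsequence along which $b(z_k+\cdot)/b(z_k)$ converges locally uniformly to some $e_\zeta$.

This class is closed under products and contains the symbol of $B$. Since $\operatorname{ind}A=-\operatorname{ind}B$, it suffices to compute the index of $A_b$ for $b\in\mathcal U$.

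*Step 1: independence of the spaces.* By the sufficiency part, $A_b:M^{p,q}_{\mu m_b}\to M^{p,q}_\mu$ is Fredholm for every moderate $\mu$. Its parametrix $P$ does not depend on $\mu,p,q$. Both $A_b$ and $P$ preserve $\Sigma$. Lemma 6, applied to $PA_b-I$, shows that $A_bf\in\Sigma$ implies $f\in\Sigma$.

Next apply (6) to $D=A_bP-I$ with $r$ large. For $f\in M^{p,q}_\mu$ and $u=(I+D_r)^{-1}f$ we get $A_bPu-f=DA_{1_r}u\in\Sigma$.

Thus the kernel of $A_b$ lies in $\Sigma$, and the natural map from $\Sigma/A_b\Sigma$ to the cokernel is bijective. So the index $\iota(b)$ is independent of $\mu,p,q$. By Lemma 6, it depends only on $b$ near infinity.

*Step 2: $\iota(b_1b_2)=\iota(b_1)+\iota(b_2)$.* For large $|z|$, let the $j$-th component of $\zeta_b(z)$ be the increment of a continuous logarithm of $b$ along the unit segment from $z$ in the $j$-th coordinate direction. Whenever $b(z_k+\cdot)/b(z_k)\to e_\zeta$ locally uniformly, we have $\zeta_b(z_k+\cdot)\to\zeta$ locally uniformly. In particular, $\zeta_b$ is bounded and continuous near infinity.

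Put $G=-\Lambda(\zeta_{b_1},\zeta_{b_2})$ near infinity and $G=0$ elsewhere. By Lemmas 5 and 8, $A_{b_1}A_{b_2}-A_{b_1b_2e^G}$ is negligible. The symbols $b_1b_2e^{tG}$, $0\le t\le1$, lie in $\mathcal U$ and give a norm-continuous path of Fredholm operators. This proves the claim.

*Step 3: computation.* Suppose $b=e^F$ near infinity, with $F$ continuous. Along the subsequences above, $F(z_k+h)-F(z_k)\to\zeta\cdot h$ locally uniformly. Hence $e^{F/n}\in\mathcal U$ for every $n\geq1$. By Step 2, every $n$ divides $\iota(b)$, so $\iota(b)=0$.

If $d\ge2$, such an $F$ always exists, because the exterior of a ball is simply connected.

If $d=1$, then $b=u^ke^F$ near infinity, where $u=(x+i\omega)/|z|$ and $k$ is the winding number of $b$. The Hermite functions satisfy $V\mathsf h_n=c_n(x-i\omega)^ne^{-\pi|z|^2/2}$. Integrating in polar coordinates gives $A_u\mathsf h_0=0$ and $A_u\mathsf h_n=\lambda_n\mathsf h_{n-1}$ with $\lambda_n\ne0$. Thus $\iota(u)=1$ and $\iota(b)=k$. Taking $b=1/\tilde a$ finishes the proof. ∎

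## 5. Proof of Theorem 3

For equal windows,
$$\tilde a(z)=\int a(z+u)|V\varphi(-u)|^2\,du. \tag{10}$$

(a) By (10), $\tilde a$ is positive and $\tilde a\asymp m$. So $A=A_a^{\varphi,\varphi}$ is Fredholm of index $0$ by Theorem 2.

The weight $s=\sqrt m$ is $v$-moderate. Hence $A\in\mathcal L(s,1/s)$, and the negligible operator $BA-I$ lies in $\mathcal L(s,s)$. If $Af=0$, Lemma 6 gives $f\in M^1_s$. Therefore
$$0=\langle Af,f\rangle=\int a|V_\varphi f|^2,$$
and $f=0$. An injective Fredholm operator of index $0$ is invertible.

(b) Suppose there are $R_k\to\infty$ and admissible pairs $(\mu_{1,k},\mu_{2,k})$ for which the conclusion fails. Put
$$\nu_{j,k}=\mu_{j,k}^{[R_k]},\qquad a_k=\nu_{1,k}/\nu_{2,k},\qquad A_k=A_{a_k}^{\varphi,\varphi},\qquad B_k=A_{1/\tilde a_k}.$$
The $\nu_{j,k}$ are $v$-moderate with constant $C$. So (10) gives $\tilde a_k\asymp a_k$ uniformly in $k$. By (5), the sequences $A_k\in\mathcal L(\nu_{1,k},\nu_{2,k})$ and $B_k\in\mathcal L(\nu_{2,k},\nu_{1,k})$ are controlled.

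Let the $z_k$ be arbitrary. By (7), every subsequence has a further subsequence along which $a_k(z_k+\cdot)/a_k(z_k)\to e_\xi$ with $\xi$ real. As in (8) and (9),
$$A_k^{z_k}\rightharpoonup cE_\xi,\qquad B_k^{z_k}\rightharpoonup(cE_\xi)^{-1},\qquad c=\Gamma_{\varphi,\varphi}(\xi)>0.$$
By Lemma 5(ii) and (iii), the norms of $B_kA_k-I$ on $M^{p,q}_{\nu_{1,k}}$ and of $A_kB_k-I$ on $M^{p,q}_{\nu_{2,k}}$ tend to $0$, uniformly in $p,q$. So $A_k$ is invertible for large $k$. Since $\nu_{j,k}\asymp\mu_{j,k}$ for each $k$, this is a contradiction. ∎

## 6. Proof of Theorem 4

Put $s=\sqrt m$ and $\rho=\sqrt{\mu_1\mu_2}$, so that $\mu_1=\rho s$ and $\mu_2=\rho/s$. Let
$$\sigma=s^{[R]},\qquad S=A_{1/\sigma}.$$
By Theorem 3(b), for all large $R$ the following maps are isomorphisms:
$$S:L^2\to M^2_s,\qquad S:M^{p,q}_\rho\to M^{p,q}_{\mu_1},\qquad S:M^{p,q}_{\mu_2}\to M^{p,q}_\rho. \tag{11}$$

### The implications 1⇒2⇒3

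We use Gröchenig's spectral invariance theorem [G2]: *Let $w$ satisfy the GRS condition. If $T$ is invertible on $L^2$ and $|K_T(y,z)|\le H(y-z)$ with $H\in L^1_w$, then $K_{T^{-1}}$ satisfies a bound of the same kind.*

Let $s$ be $v$-moderate, and let $\rho$ be $w$-moderate with $w$ satisfying the GRS condition. Let $0\ne\varphi\in M^1_{vw}$ and $a\asymp m$. By (5), the operator $T=SA_a^{\varphi,\varphi}S\in\mathcal L(1,1)$ has a majorant in $L^1_w$. Moreover,
$$\langle Tf,f\rangle=\int a|V_\varphi Sf|^2\asymp\|Sf\|_{M^2_s}^2\asymp\|f\|_2^2 .$$
So $T$ is invertible on $L^2$. By spectral invariance, $T$ and $T^{-1}$ both act boundedly on $M^{p,q}_\rho$ through their kernels, and they are mutually inverse there. Now (11) gives statement 2, including the version for $\varphi\in M^1_{vw}$. The implication 2⇒3 is trivial.

### The implication 3⇒1

Assume that statement 3 holds and that $\rho$ is not GRS-moderate. We first find a direction in which $\rho$ grows exponentially. We then construct a periodic symbol whose operator has different inverses on two weighted spaces, and transplant it to a symbol comparable to $m$.

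**Step 1: a direction of growth.** Replace $\rho$ by the equivalent weight $\rho^{[1]}=e^\psi$. By (7), $\psi$ is $L$-Lipschitz for some $L$. The submultiplicative weight $\exp\sup_z|\psi(z+h)-\psi(z)|$ moderates $\rho$, so it violates the GRS condition. Hence there are a unit vector $\theta$, a number $\varepsilon>0$, points $z_k$ and numbers $t_k\to\infty$ with
$$\psi(z_k+t_k\theta)-\psi(z_k)\ge3\varepsilon t_k .$$
In particular $\varepsilon\le L$.

The function $f_k(t)=\psi(z_k+t\theta)-\psi(z_k)-\varepsilon t$ is $2L$-Lipschitz, with $f_k(0)=0$ and $f_k(t_k)\ge2\varepsilon t_k$. Let $t_k'<t_k''$ be the last points of $[0,t_k]$ at which $f_k$ equals $0$ and $\varepsilon t_k$, respectively. Both $t_k''-t_k'$ and $t_k-t_k''$ are at least $\varepsilon t_k/2L$. Let $y_k$ be whichever of $z_k+t_k'\theta$ and $z_k+t_k''\theta$ has the larger norm. Then $|y_k|\to\infty$, and
$$\psi(y_k+t\theta)-\psi(y_k)\ge\varepsilon t\qquad(0\le t\le\varepsilon t_k/2L).$$

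Fix $0<\tau<2\varepsilon/\pi$. Move each $y_k$ by at most $1/\tau$ so that $\tau[\theta,y_k]\in\mathbb Z$. This costs only an additive constant in the last inequality. Along a subsequence, $\rho_k=\rho(y_k+\cdot)/\rho(y_k)$ converges locally uniformly to a weight $\rho_\infty$ with $L$-Lipschitz logarithm. It satisfies
$$\rho_\infty(t\theta+h')\gtrsim e^{\varepsilon t-L|h'|}\qquad(t\ge0,\ h'\perp\theta).$$

For $0<\delta\le\varepsilon$, to be chosen below, put
$$\nu(t\theta+h')=e^{-\delta t+L|h'|}\quad(t\in\mathbb R,\ h'\perp\theta),\qquad W=\max(1,\rho_\infty).$$
Considering $t\ge0$ and $t<0$ separately gives
$$1/W\lesssim\min(1,\nu). \tag{12}$$

Define
$$\|T\|_*=\int\sup_z|K_T(z+h,z)|\,e^{2L|h|}\,dh .$$
By (3), this dominates the operator norm on $M^{p,q}_\mu$ whenever $\log\mu$ is $2L$-Lipschitz. This includes $\mu=1,\rho,\rho_\infty,\nu,W^{\pm1}$.

**Step 2: a periodic model.** Let $\kappa=e^{-\pi\tau^2/2}\in(e^{-\varepsilon\tau},1)$ and $U=\pi(\tau\theta)$. For $0<r<1$ put
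$$\beta(z)=\sum_{j\in\mathbb Z}r^{|j|}e^{2\pi ij\tau[\theta,z]},\qquad P_r(\lambda)=\sum_{j\in\mathbb Z}r^{|j|}\kappa^{j^2}\lambda^j .$$
The function $\beta$ is a Poisson kernel, so it is smooth and $\beta\asymp1$. It satisfies $\beta(y_k+\cdot)=\beta$. By Lemma 8, $A_\beta=P_r(U)$. On the unit circle $P_r>0$, since it is a convolution of a Poisson kernel with a periodic heat kernel.

As $r\uparrow1$, $P_r$ converges locally uniformly on $\mathbb C\setminus\{0\}$ to $\sum_j\kappa^{j^2}\lambda^j$. This series vanishes at $\lambda=-\kappa$, because the terms with indices $j$ and $-1-j$ cancel. By Hurwitz's theorem we can fix $r<1$ such that $P_r$ has a zero $\lambda_0$ with $e^{-\varepsilon\tau}<|\lambda_0|<1$. Choose $\delta\le\varepsilon$ such that $e^{-\delta\tau}<|\lambda_0|$ and $P_r$ has no zero on $|\lambda|=e^{-\delta\tau}$.

Let $c_j^+$ and $c_j^-$ be the Laurent coefficients of $1/P_r$ near $|\lambda|=1$ and near $|\lambda|=e^{-\delta\tau}$, respectively. The two sequences differ. Otherwise the common series would be a holomorphic reciprocal of $P_r$ on the annulus between the circles, which contains $\lambda_0$.

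The operator $U^j$ has norm $1$ on $M^1$ and norm $e^{-\delta\tau j}$ on $M^1_\nu$. So $A_\beta$ is invertible on both spaces, with inverses $\sum c_j^+U^j$ and $\sum c_j^-U^j$. These inverses take different values at $g$. Indeed,
$$V\Big(\sum_j(c_j^+-c_j^-)U^jg\Big)(z)=e^{-\pi|z|^2/2}\sum_j(c_j^+-c_j^-)\kappa^{j^2}\lambda^j,\qquad\lambda=e^{\pi\tau(z\cdot\theta-i[z,\theta])},$$
and $\lambda$ ranges over $\mathbb C\setminus\{0\}$.

Inversion and the functionals $f\mapsto Vf(z)$ are continuous for both spaces. Hence there is $\gamma$ with $0<\gamma<\min\beta\le1$ and the following property.

> **(P)** If $\|T-A_\beta\|_*\le\gamma$, then $Tf=g$ has solutions $f^+\in M^1$ and $f^-\in M^1_\nu$ with $f^+\ne f^-$.

**Step 3: transplanting the model.** Let $\xi=\nabla\log\sigma$. For $0\le t\le1$ put
$$\beta_t=1-t+t\beta,\qquad a_t(z)=\sigma(z)^2e^{-3|\xi(z)|^2/4\pi}\,\beta_t\Big(z-\frac{\xi(z)}{2\pi}\Big),\qquad T_t=SA_{a_t}S .$$
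Each $a_t$ is smooth and comparable to $m$. We claim that
$$\sup_{0\le t\le1}\|T_t-A_{\beta_t}\|_*\to0\qquad(R\to\infty). \tag{13}$$

The operators are affine in $t$, so it suffices to treat a fixed $t$. The three factors of $T_t$ lie in $\mathcal L(1/\sigma,1)$, $\mathcal L(\sigma,1/\sigma)$ and $\mathcal L(1,\sigma)$. By (5), they have majorants independent of $R$ and integrable against every exponential.

Take $R_k\to\infty$ and arbitrary points $u_k$. Along a subsequence, $\xi(u_k+\cdot)$ converges to a constant $\xi_0$, and $\beta_t(u_k+\cdot)$ converges to a translate $\beta'$ of $\beta_t$. Write $\beta'=\sum_jd_je_{\eta_j}$, with $\eta_j$ imaginary and $\sum|d_j|<\infty$. By (7) and Lemma 5,
$$T_t^{u_k}\rightharpoonup\sum_jd_j\,e^{-(3|\xi_0|^2+2\xi_0\cdot\eta_j)/4\pi}\,E_{-\xi_0}E_{2\xi_0+\eta_j}E_{-\xi_0}.$$
Two applications of Lemma 8, in which the brackets cancel, give
$$E_{-\xi_0}E_{2\xi_0+\eta}E_{-\xi_0}=e^{(3|\xi_0|^2+2\xi_0\cdot\eta)/4\pi}E_\eta .$$
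So the limit is $A_{\beta'}$, which is also the limit of $(A_{\beta_t})^{u_k}$. Dominated convergence, as in Lemma 5(iii), proves (13).

Fix $R$ so large that (11) holds and the supremum in (13) is at most $\gamma$. By statement 3 and (11), each $T_t$ has closed range and finite-dimensional kernel on $M^{p,q}_\rho$.

**Step 4: passing to the limit along $y_k$.** The operators $T_t$ are bounded and self-adjoint on $L^2$. Pass to a subsequence along which $T_0^{y_k}$ and $T_1^{y_k}$ converge in the weak operator topology. We obtain self-adjoint limits $T_t^\infty$, affine in $t$. Since $\beta_t(y_k+\cdot)=\beta_t$,
$$\|T_t^\infty-A_{\beta_t}\|_*\le\gamma. \tag{14}$$
These operators act on the weighted spaces of Step 1 through their kernels. By (14), $T_t^\infty\ge\min\beta-\gamma>0$ on $L^2$.

Let $f\in\mathcal G$. Lemma 7 gives $c_t>0$, independent of $f$, such that
$$\|T_t^{y_k}f\|_{M^{p,q}_{\rho_k}}\ge c_t\|f\|_{M^{p,q}_{\rho_k}}\quad\text{for large }k .$$
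By dominated convergence, $T_t^{y_k}f\to T_t^\infty f$ in $M^1_{e^{2L|\cdot|}}$. Also $(\rho_k-\rho_\infty)e^{-2L|\cdot|}\to0$ uniformly. Therefore
$$\|T_t^\infty f\|_{M^{p,q}_{\rho_\infty}}\ge c_t\|f\|_{M^{p,q}_{\rho_\infty}}\qquad(f\in\mathcal G).$$

Let $X$ be the closure of $\mathcal G$ in $L^2\cap M^{p,q}_{\rho_\infty}$, with the sum of the two norms. It contains $M^1_{e^{2L|\cdot|}}$, and hence $T_t^\infty\mathcal G$. So each $T_t^\infty$ maps $X$ into itself, and we have shown that it is bounded below there.

By (14), $\|T_0^\infty-I\|_{X\to X}\le\gamma<1$, so $T_0^\infty$ is invertible on $X$. The index is constant along a continuous path of semi-Fredholm operators. Hence $T=T_1^\infty$ is invertible on $X$.

**Step 5: the contradiction.** By (14) and (P), there is $u=f^+-f^-\ne0$ with $Tu=0$. By (12), $u\in M^1_{1/W}$.

For each $y$, Step 4 gives $f\in X\subset M^\infty_W$ with $Tf=g_y$. The kernel of $T$ is Hermitian and $\|T\|_*<\infty$. Fubini's theorem therefore yields
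$$Vu(y)=\int Vu\,\overline{VTf}=\int VTu\,\overline{Vf}=0 .$$
Thus $u=0$, a contradiction. ∎

## References

[ACT] A. Abdeljawad, S. Coriasco, J. Toft, *Liftings for ultra-modulation spaces, and one-parameter groups of Gevrey type pseudo-differential operators*, arXiv:1712.04338.

[BC] C. Berger, L. Coburn, *Toeplitz operators on the Segal–Bargmann space*, Trans. Amer. Math. Soc. 301 (1987).

[BG] P. Balazs, K. Gröchenig, *The lifting property for frame multipliers and Toeplitz operators*, arXiv:2506.18441.

[CG] E. Cordero, K. Gröchenig, *Symbolic calculus and Fredholm property for localization operators*, J. Fourier Anal. Appl. 12 (2006); arXiv:math/0509153.

[CR] E. Cordero, L. Rodino, *Wick calculus: a time-frequency approach*, Osaka J. Math. 42 (2005).

[FG] H. Feichtinger, K. Gröchenig, *Banach spaces related to integrable group representations and their atomic decompositions I*, J. Funct. Anal. 86 (1989).

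[FH] R. Fulsche, R. Hagger, *Fredholmness of Toeplitz operators on the Fock space*, arXiv:1709.01457.

[G1] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[G2] K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006).

[GT1] K. Gröchenig, J. Toft, *Isomorphism properties of Toeplitz operators and pseudo-differential operators between modulation spaces*, J. Anal. Math. 114 (2011); arXiv:0905.4954.

[GT2] K. Gröchenig, J. Toft, *The range of localization operators and lifting theorems for modulation and Bargmann–Fock spaces*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1010.0513.

[HV] Z. Hu, J. Virtanen, *Fredholm Toeplitz operators on doubling Fock spaces*, arXiv:2110.00743.

[RRS] V. Rabinovich, S. Roch, B. Silbermann, *Limit Operators and Their Applications in Operator Theory*, Birkhäuser, 2004.

[TPT] J. Toft, C. Pfeuffer, N. Teofanov, *Norm estimates for a broad class of modulation spaces, and continuity of Fourier type operators*, arXiv:2407.10503.
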